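\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\Kh{\widehat{K}}
\def\bt{\widetilde{b}}
\def\CC{\mathrm{CC}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title[Uniform preconditioners for spectral element Stokes problems]{Uniform wire basket preconditioners for spectral element discretizations of the Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a uniform preconditioner for the pressure Schur complement of the $\QQ_N$--$\QQ_{N-2}$ spectral element method for steady and unsteady Stokes flow in dimension $d=2,3$.
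The inf-sup constant of this pair can decay like $N^{-(d-1)/2}$, and the Cahouet--Chabard preconditioner can have condition number of order $N^{d-1}$.
We show that the entire loss comes from a small space of pressures attached to the edges and vertices of the mesh.
After a correction on this space, the condition number is bounded independently of the degree, the mesh size, the viscosity and the time step.
The correction costs $\mathcal{O}(1)$ operations per unknown, and the only other pressure solve involves a sparse low-order Laplacian.
The mesh may be unstructured, graded and mildly curved.
In two dimensions we also find the exact order of the inf-sup constant on each such mesh.
\end{abstract}

\maketitle

\section{Introduction}

The classical spectral element method for incompressible flow combines continuous tensor-product velocities of degree $N$ with discontinuous pressures of degree $N-2$ \cite{BM92,MMPR}.
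It has no spurious pressures, and its operators can be applied by sum factorization.
It is not uniformly stable, however: on a cube its inf-sup constant has exact order $N^{-(d-1)/2}$ \cite{BM92,SS}.
This constant enters the convergence bounds of the usual iterative methods.
To our knowledge, no preconditioner for this discretization has been shown to give iteration counts independent of $N$ at a cost comparable to applying the operator, even for the steady problem.

In this work we give such a preconditioner.
It is the sum of three terms.
The first two are those of Cahouet and Chabard \cite{CC}: an inverse mass matrix, and an inverse Laplacian, here a graph Laplacian on a Gauss--Lobatto subgrid.
The third is a subspace correction on the pressures that represent evaluation on the edges and vertices of the elements.
This \emph{wire basket} space has $\mathcal{O}(N^{d-2})$ unknowns per element.
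Theorem \ref{thm:main} shows that the sum is spectrally equivalent to the inverse Schur complement, uniformly in the degree, the mesh size and both coefficients of the generalized Stokes problem.
The steady Uzawa operator and the consistent pressure Poisson operator of splitting schemes are both included.
The main step is a right inverse of the discrete divergence that is controlled in $L^2$ and $H^1$ at once, and that loses powers of $N$ only through the wire basket traces of the data.

Earlier work on this pair includes the analysis of Uzawa iterations in \cite{MMPR} and the pressure preconditioners studied computationally in \cite{CD,Fischer}.
The bounds for block preconditioners in \cite{Pavarino} depend on $N$ through the inf-sup constant, and the bounds for substructuring methods such as \cite{PWZ} also grow with $N$.
One can instead change the discretization to a uniformly stable pair \cite{BM99,AC,Schieweck}; solvers for such pairs are analyzed in \cite{BP,AP}.
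Numerical evidence for degree-robust multigrid with other pairs is reported in \cite{RM}.
Robustness of Cahouet--Chabard type preconditioners in the coefficients is proved for fixed degree in \cite{BrP,MSW,HLR}.
We use several known ideas.
The role of the Bogovski\u{\i} operator in the unsteady problem is taken from \cite{MSW}.
Matching the divergence at the vertices before correcting it inside the elements goes back to \cite{SV}.
Corrections on small interface subspaces were combined with a low-order refined solver in \cite{PK}, for scalar discontinuous Galerkin problems, and the low-order equivalences we need are those of \cite{Canuto,PKD}.

Section \ref{sec:disc} describes the discretization and collects the polynomial estimates.
In Section \ref{sec:prec} we define the wire basket space, construct the right inverse, and prove the condition number bound.
Section \ref{sec:cons} treats the cost of the method, the need for the correction, and the inf-sup constant.
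Section \ref{sec:concl} contains concluding remarks.

\section{Spectral element discretization}
\label{sec:disc}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain. We consider
\[
 \sigma u-\nu\Delta u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
with constants $\sigma,\nu\ge0$, not both zero.
Here $\sigma$ is an inverse time step. The case $\nu=0$ is understood at the discrete level.

Let $I=(-1,1)$ and $\Kh=I^d$.
Write $\PP_k$ for the polynomials of degree at most $k$ on $I$, and set $\PP_k^s=\PP_k\cap H^s_0(I)$ and $\QQ_k=\PP_k^{\otimes d}$.
Let $\T$ be a conforming mesh of elements $K=T_K(\Kh)$, whose parametrizations agree on common faces and edges up to symmetries of the cube.
We assume that there are sizes $h_K$ and constant matrices $G_K$ with
\begin{equation}\label{eq:mesh}
 |G_K|\le c_0h_K,\qquad |G_K^{-1}|\le c_0/h_K,\qquad \|G_K^{-1}DT_K-\mathrm{Id}\|_{C^8(\Kh)}\le\eta .
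\end{equation}
Here $\eta>0$ is a small constant that depends only on $d$; it is fixed in Lemma \ref{lem:element}.
We also assume that at most $c_0$ elements meet at a vertex, and that $h_K\le c_0h_{K'}$ whenever $K$ and $K'$ touch.

Fix $N\ge6$ and put $n=N-2$. With the notation $v_K=v\circ T_K$, the discrete spaces are
\[
 V_h=\{v\in H_0^1(\Omega)^d: v_K\in(\QQ_N)^d\},\qquad Q_h=\{q\in L^2(\Omega):q_K\in\QQ_n\}.
\]
Let $A$ be the operator of the quadratic form $\|v\|_A^2=\sigma\|v\|_\Omega^2+\nu\|\nabla v\|_\Omega^2$ on $V_h$.
Let $B:V_h\to Q_h'$ be the operator of $b(v,q)=\int_\Omega q\dv v$.
The pressure Schur complement is $S=BA^{-1}B^T$.

\begin{rem}
Condition \eqref{eq:mesh} holds on shape-regular meshes of parallelograms or parallelepipeds.
It holds on any fixed mesh of smooth curved elements after a number of uniform refinements that does not depend on $N$; a fineness condition is also used in \cite{Schieweck}.
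We integrate $b$ exactly, as Gauss--Lobatto quadrature does on affine elements.
Evaluating $A$ by Gauss--Lobatto quadrature gives an equivalent form and does not affect the results.
\end{rem}

\begin{rem}
The constants hidden in $\lesssim$ and $\approx$ depend only on $\Omega$ and $c_0$.
In particular they are independent of $N$, $\sigma$, $\nu$, and the number and sizes of the elements.
We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$. A norm without subscript is the $L^2$ norm on the reference interval, face or cube.
\end{rem}

\subsection{Norms and estimates}

Let $C_K=h_K^{1-d}|\det DT_K|\,DT_K^{-1}$. By \eqref{eq:mesh},
\begin{equation}\label{eq:C}
 C_K=(\mathrm{Id}+E_K)\,C_K^0,\qquad \|E_K\|_{C^8}\le c_d\,\eta,
\end{equation}
where $C^0_K$ is constant, $|C_K^0|+|(C_K^0)^{-1}|\lesssim1$, and $c_d$ depends only on $d$.
The Piola identity gives $\dv(C_Ky)=\tr(C_KDy)$, and the same holds for $E_K$.

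We represent $g\in Q_h'$ by the polynomials $g_K\in\QQ_n$ for which $g(q)=\sum_K(g_K,q_K)_{\Kh}$.
If $\Pi$ denotes the $L^2$ projection onto degree $n$ in each variable, then
\[
 (Bv)_K=h_K^{d-1}\,\Pi\dv(C_Kv_K).
\]
On $Q_0'=\{g\in Q_h':g(1)=0\}$ define
\[
 \|g\|_S=\inf\{\|v\|_A:v\in V_h,\ Bv=g\},\qquad \|g\|_M^2=\sum_Kh_K^{-d}\|g_K\|^2 .
\]
On the range of $B$, $\|g\|_S^2$ is the quadratic form of the inverse of $S$.
Our task is therefore to find a computable form equivalent to it.
The second norm corresponds to an inverse mass matrix.

We use freely the inverse inequalities $\|f'\|\lesssim k^2\|f\|$ and $\|f\|_\infty\lesssim k\|f\|$ for $f\in\PP_k$.
Set
\[
 \mu_K=h_K^{-d}(\nu+\sigma h_K^2N^{-4}),\quad
 |v|_\mu^2=\sum_K\mu_Kh_K^{2d-2}\|\nabla v_K\|^2,\quad
 \|v\|_\tau^2=N^4\sum_K\mu_Kh_K^{2d-2}\|v_K\|^2 .
\]
Scaling and the first inverse inequality give
\begin{equation}\label{eq:chain}
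 |v|_\mu\lesssim\|v\|_A\lesssim\|v\|_\tau\qquad\text{for }v\in V_h .
\end{equation}

\begin{lem}[Bogovski\u{\i} operator; {\cite{CM}, \cite[\S3.1]{MSW}}]\label{lem:bog}
On a bounded connected Lipschitz domain $\omega$ there is a linear map $f\mapsto u$, from the mean-zero functions in $L^2(\omega)$ to $H_0^1(\omega)^d$, such that $\dv u=f$, $\|\nabla u\|_\omega\le C_\omega\|f\|_\omega$ and $\|u\|_\omega\le C_\omega\|f\|_{H^1(\omega)'}$.
\end{lem}

We write $\|\cdot\|_{-1}$ for the norm of $H^1(\Kh)'$.

\subsection{Polynomials on the interval}

Let $L_i$ be the Legendre polynomials, with $L_i(1)=1$, and let $\partial^{-1}f=\int_{-1}^xf$.

\begin{lem}\label{lem:layer}
For $k\ge5$ and $j=0,1,2$ there are $\phi_j^\pm\in\PP_k$ with $\|\phi_j^\pm\|\approx k^{-1-2j}$ such that
$(\phi_j^\pm)^{(i)}(\pm1)=\delta_{ij}$ and $(\phi_j^\pm)^{(i)}(\mp1)=0$ for $i=0,1,2$.
\end{lem}
\begin{proof}
Let $l=\lfloor(k-2)/3\rfloor$ and $\lambda(\cos\theta)=\big(\sin(l\theta/2)/(l\sin(\theta/2))\big)^6$, so that $|\lambda|\lesssim(1+k\theta)^{-6}$.
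The polynomials $\psi_j=(1+x)^3(k^2(1-x))^j\lambda$, $j=0,1,2$, lie in $\PP_k$ and satisfy $\|\psi_j\|\lesssim1/k$.
The matrix $(k^{-2i}\psi_j^{(i)}(1))$ is triangular, has bounded entries, and has diagonal entries of modulus at least $8$.
So $k^{2j}\phi_j^+$ can be taken as a bounded combination of $\psi_0,\psi_1,\psi_2$.
Put $\phi_j^-(x)=(-1)^j\phi_j^+(-x)$.
The lower bounds follow from the inverse inequalities.
\end{proof}

Unless stated otherwise we take $k=n+1$, and we write $\phi_j=\phi_j^+$.
We next need commuting projections that are bounded in several norms at once.
They are obtained by applying the reflection of Hestenes \cite{Hestenes} to Legendre moments. See \cite{BDM} for related results on polynomials in scales of Sobolev spaces.

\begin{lem}\label{lem:proj}
For $0\le s\le3$ and $k\ge s+2$ there are projections $H_k^s:L^2(I)\to\PP_k^s$ with $\|H_k^sf\|\lesssim\|f\|$.
They commute with the reflection $x\mapsto-x$, and $H_k^0$ preserves means.
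For $s\le2$ we have $\partial H_{k+1}^{s+1}=H_k^s\partial$ on $H_0^1(I)$.
In particular, $H_k^s$ is uniformly bounded on $H^1_0(I)$ when $s\ge1$.
\end{lem}
\begin{proof}
Let $b_i(f)=(f,L_i)$. For a sequence $b$, put $(\Delta b)_i=b_{i+2}-b_i$ and
\[
 [b]_s^2=\sum_{t=0}^s\sum_{i\ge0}(i+1)^{1-4s+2t}|(\Delta^tb)_i|^2 .
\]
We claim that
\begin{equation}\label{eq:moments}
 [b(F^{(s)})]_s\approx\|F\|\qquad\text{for }F\in H_0^s(I),\ 0\le s\le 3 .
\end{equation}
For $s=0$ this is Parseval's identity.
For $F\in H_0^1(I)$, the relation $L_{i+2}'-L_i'=(2i+3)L_{i+1}$ gives
\[
 (\Delta b(F'))_i=-(2i+3)\,b_{i+1}(F),\qquad b_0(F')=0,\qquad b_1(F')=-b_0(F).
\]
Apply the Leibniz rule with the factors $(2i+3)^{\pm1}$.
It shows that $[b(F)]_s^2$ is equivalent to $b_1(F')^2$ plus the terms with $t\ge1$ in $[b(F')]_{s+1}^2$.
The term with $t=0$ is controlled by Hardy's inequality,
\[
 \sum_i(i+1)^{\alpha-2}b_i^2\lesssim b_0^2+b_1^2+\sum_i(i+1)^\alpha|(\Delta b)_i|^2\qquad(\alpha<1),
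\]
with $\alpha=-1-4s$. Hence $[b(F')]_{s+1}\approx[b(F)]_s$, and \eqref{eq:moments} follows by induction.

Now let $k\ge2$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$.
Given $b=b(f)$, put $\tilde b_i=b_i$ for $i>k$. For $i_0\in\{k+1,k+2\}$ and $1\le j\le i_0/2$, put
\[
 \tilde b_{i_0-2j}=\chi(j/k)\,(6b_{i_0+2j}-8b_{i_0+4j}+3b_{i_0+6j}).
\]
Let $H_k^0f\in\PP_k$ have the moments $b-\tilde b$.
This defines a projection onto $\PP_k$ that preserves parity.
Since $\tilde b_i=0$ for $i\le k/2+1$, it also preserves moments against $\PP_2$.

Without the factor $\chi$, the formula reproduces quadratic sequences in each parity class.
So, for $t\le3$, each $t$-th difference of the reflected sequence is a bounded combination of boundedly many $t$-th differences of $b$ at indices $\approx k$, and each of these is used boundedly often.
At such indices the weights are $\approx k^{1-4s+2t}$, and the $t$-th differences of $\chi(j/k)$ are $\mathcal{O}(k^{-t})$.
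The Leibniz rule gives $[\tilde b]_s\lesssim[b]_s$ for $s\le3$.

For $F\in H_0^s(I)$ define $H_{k+s}^sF=\partial^{-s}H_k^0F^{(s)}$.
This lies in $\PP_{k+s}^s$, because $H_k^0F^{(s)}$ is orthogonal to $\PP_{s-1}$.
By \eqref{eq:moments}, its norm is $\approx[b-\tilde b]_s\lesssim\|F\|$, where $b=b(F^{(s)})$.
The operators and the commuting relation extend by density.
\end{proof}

\begin{lem}\label{lem:smooth}
For $N^{-2}\le\eps\le1$ there is a linear map $\Phi_\eps:\PP_n\to\PP_n^2$ such that
\[
 \|\Phi_\eps f\|+\eps\|(\Phi_\eps f)'\|\lesssim\|f\|,\qquad \Phi_\eps f-f=y'\quad\text{with }y\in\PP_{n+1}^1,\ \|y\|\lesssim\eps\|f\| .
\]
\end{lem}
\begin{proof}
Let $y_0=\sum_\pm\big(f(\pm1)\phi_1^\pm+f'(\pm1)\phi_2^\pm\big)\in\PP_{n+1}^1$.
Then $\|y_0\|\lesssim N^{-2}\|f\|$, and $f_0=f-y_0'$ lies in $\PP_n^2$ with $\|f_0\|\lesssim\|f\|$.
Extend $f_0$ by zero, contract it by the factor $1-\eps/2$ while preserving its integral, and mollify at scale $\eps/4$.
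The result $f_\eps\in C_c^\infty(I)$ satisfies $\|f_\eps\|+\eps\|f_\eps'\|\lesssim\|f\|$.
Moreover $y_1=\partial^{-1}(f_\eps-f_0)\in H_0^3(I)$ and $\|y_1\|\lesssim\eps\|f\|$.
Take $\Phi_\eps f=H_n^2f_\eps$ and $y=H_{n+1}^3y_1-y_0$.
\end{proof}

Curved elements require estimates for truncation.
Let $Rf=f(-1)+\partial^{-1}\Pi f'\in\PP_{n+1}$.
This polynomial has the same endpoint values as $f$ and the same moments against $\PP_{n-1}$.
Thus, for $f=\sum f_iL_i$, the operator $R$ replaces each $L_i$ with $i\ge n$ by whichever of $L_n,L_{n+1}$ has the same parity.
If $f\in\PP_{N+m}$, the Cauchy--Schwarz inequality gives $\sum_{i\ge n}|f_i|\lesssim(1+m)N^{1/2}\|f\|$. Therefore
\begin{equation}\label{eq:trunc}
 |(f-\Pi f)(\pm1)|\lesssim(1+m)N^{1/2}\|f\|,\qquad \|Rf\|\lesssim(1+m)\|f\|\qquad\text{for }f\in\PP_{N+m}.
\end{equation}

\begin{rem}\label{rem:jackson}
By Jackson's theorem, a $C^8$ function $a$ on a closed cube is a sum $\sum_ja_j$ of polynomials of degree $2^j$ with $\|a_j\|_\infty\lesssim2^{-8j}\|a\|_{C^8}$.
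Consider an expression that is linear in $a$ and continuous in the maximum norm.
If it is bounded with the factor $(1+m)^s\|a\|_\infty$ for polynomials $a$ of degree $m$, where $s<8$, then it is bounded with the factor $\|a\|_{C^8}$ in general.
\end{rem}

For a vector field $y$, let $\mathbf{R}y$ be obtained by applying to $y_j$ the operator $R$ in $x_j$ and $\Pi$ in the other variables.
Then $\dv\mathbf{R}y=\Pi\dv y$. On each face, the normal trace of $\mathbf{R}y$ is $\Pi$ applied to that of $y$.
By \eqref{eq:trunc} and Remark \ref{rem:jackson},
\begin{equation}\label{eq:R}
 \|\mathbf{R}(ay)\|\lesssim\|a\|_{C^8}\|y\|\qquad\text{for }y\in(\QQ_N)^d .
\end{equation}
Here $a$ may be scalar or matrix-valued, and the same bound holds in $d-1$ variables.

\subsection{The Gauss--Lobatto subgrid}

Let $\xi_0<\dots<\xi_k$ be the Gauss--Lobatto points, and let $\omega_i$ be the weights of the trapezoidal rule on them.
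By \cite{Canuto} and \cite[\S2.2]{PKD}, for $f\in\PP_k$,
\begin{equation}\label{eq:lor}
 \|f\|^2\approx\sum_i\omega_if(\xi_i)^2,\qquad \|f'\|^2\approx\sum_i\frac{(f(\xi_i)-f(\xi_{i-1}))^2}{\xi_i-\xi_{i-1}} .
\end{equation}

Let $X_h$ be the Raviart--Thomas space, written in reference coordinates.
Its members are families $w=(w_K)$ whose $j$th components have degree $n+1$ in $x_j$ and degree $n$ in the other variables.
Their outward normal traces sum to zero on interior faces and vanish on $\partial\Omega$.
The norm $\|w\|_X^2=\sum_Kh_K^{2-d}\|w_K\|^2$ is equivalent to the squared $L^2(\Omega)$ norm of the Piola transform of $w$.

Take $k=n+1$, and divide each element into $k^d$ cells using the points $\xi_i$.
A field $w\in X_h$ is determined by its fluxes $w_f$ through the interior faces $f$ of this subgrid, and these fluxes are arbitrary.
Taking tensor products in \eqref{eq:lor} and summing over the elements, as in \cite{PK,PKD}, gives
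\[
 \|w\|_X^2\approx\sum_fr_fw_f^2,\qquad r_f=\sum_{K\supset f}h_K^{2-d}\,\omega_i/|\hat f| ,
\]
where $\hat f\subset\{x_j=\xi_i\}$ is the preimage of $f$ under $T_K$.
Let $\mathsf{L}$ be the graph Laplacian on the cells with conductances $1/r_f$.
For $g\in Q_0'$, let $\bar g$ be the vector of integrals of the $g_K$ over the reference cells.
The equations $\dv w_K=g_K$ say exactly that the net outflows from the cells equal $\bar g$.
By Thomson's principle,
\begin{equation}\label{eq:L}
 \|g\|_L^2:=\bar g^T\mathsf{L}^\dagger\bar g\approx\min\{\|w\|_X^2: w\in X_h,\ \dv w_K=g_K\text{ for all }K\}.
\end{equation}
The Cahouet--Chabard preconditioner is the operator of the form
\[
 \|g\|_{\CC}^2=\nu\|g\|_M^2+\sigma\|g\|_L^2 .
\]
It satisfies
\begin{equation}\label{eq:CC}
 \|Bv\|_{\CC}\lesssim\|v\|_A\quad(v\in V_h),\qquad \sum_K\mu_K\|g_K\|^2\lesssim\|g\|_{\CC}^2\quad(g\in Q_0').
\end{equation}
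For the first bound, take $w_K=h_K^{d-1}\mathbf{R}(C_Kv_K)$ in \eqref{eq:L} and use \eqref{eq:R}.
For the second, use $\|\dv w_K\|\lesssim N^2\|w_K\|$.

\section{Preconditioning and space decomposition}
\label{sec:prec}

\subsection{The wire basket subspace}

Let $\delta^\pm=\sum_{i\le n}(\pm1)^i(i+\frac12)L_i$, so that $(f,\delta^\pm)=(\Pi f)(\pm1)$.
Let $P$ be the orthogonal projection of $\PP_n$ onto $\operatorname{span}\{\delta^+,\delta^-\}$. Its kernel is $\PP_n^1$.
Since $\|\delta^\pm\|^2=(n+1)^2/2$ and $|(\delta^+,\delta^-)|=(n+1)/2$, we have
\begin{equation}\label{eq:P}
 \|Pf\|\approx N^{-1}(|f(1)|+|f(-1)|)\qquad\text{for }f\in\PP_n .
\end{equation}
For $J\subseteq\{1,\dots,d\}$, let $P_J$ act as $P$ in the variables indexed by $J$, and as $\mathrm{Id}-P$ in the others.
These projections give an orthogonal decomposition of $\QQ_n$. Define
\[
 Q_W=\{q\in Q_h:P_Jq_K=0\text{ for all $K$ and all }|J|\le1\},\qquad
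 \tn{g}^2=\|g\|^2+\sum_{|J|\ge2}N^{|J|-1}\|P_Jg\|^2\quad(g\in\QQ_n).
\]

On each element, a pressure $q\in Q_W$ is a sum of \emph{vertex modes} $c_{K,z}\,\delta^\pm\otimes\dots\otimes\delta^\pm$, one for each vertex $z$, and, if $d=3$, of \emph{edge modes}, one for each edge $e$.
An edge mode has the form $\delta^\pm\otimes\delta^\pm\otimes c_{K,e}$, up to the order of the variables, with $c_{K,e}\in\PP_n^1$.
Define the diagonal form
\[
 \D(q,q)=\sum_K\mu_K^{-1}\Big(N^{d+1}\sum_zc_{K,z}^2+N^3\sum_e\|c_{K,e}\|^2\Big),
\]
where the edge sum is absent for $d=2$.
It is equivalent to $\sum_K\mu_K^{-1}\sum_JN^{1-|J|}\|P_Jq_K\|^2$. Together with \eqref{eq:CC}, this gives
\begin{equation}\label{eq:Ddual}
 \sum_K\mu_K\tn{g_K}^2\lesssim\|g\|_{\CC}^2+\sup_{q\in Q_W}\frac{g(q)^2}{\D(q,q)}\qquad\text{for }g\in Q_0' .
\end{equation}

\begin{lem}\label{lem:product}
Let $f\in\QQ_N$. Suppose either that $f$ vanishes on both faces $x_k=\pm1$ for all but at most one $k$, or that $f\in\QQ_1$.
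Then $\tn{\Pi(af)}\lesssim\|a\|_{C^8}\|f\|$.
\end{lem}
\begin{proof}
Let $a\in\QQ_m$.
By \eqref{eq:trunc} and \eqref{eq:P}, the operator $P\Pi$ has norm $\lesssim(1+m)N^{-1/2}$ on $\PP_{N+m}^1$.
On $\PP_{m+1}$ it has norm $\lesssim(1+m)/N$. This follows from \eqref{eq:P} if $m<n$, and is trivial otherwise.
In either case we gain a factor $(1+m)N^{-1/2}$ in $|J|-1$ of the variables in $J$.
So $N^{(|J|-1)/2}\|P_J\Pi(af)\|\lesssim(1+m)^2\|af\|$, and Remark \ref{rem:jackson} applies.
\end{proof}

\subsection{A right inverse of the discrete divergence}

We begin with a single element.

\begin{lem}\label{lem:element}
If $\eta$ is small enough, depending only on $d$, then for each $g\in\QQ_n$ with mean zero there is $y\in(\QQ_N\cap H_0^1(\Kh))^d$ such that
\[
 \Pi\dv(C_Ky)=g,\qquad\|\nabla y\|\lesssim\tn{g},\qquad\|y\|\lesssim\|g\|_{-1}+N^{-2}\tn{g}.
\]
\end{lem}
\begin{proof}
First suppose that $C_K=\mathrm{Id}$.
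For $f\in\PP_n$ let $Yf=\sum_\pm f(\pm1)\phi_1^\pm\in\PP_{n+1}^1$ and $Zf=f-(Yf)'\in\PP_n^1$.
By \eqref{eq:P}, $\|Yf\|\lesssim N^{-2}\|Pf\|$ and $\|Zf\|\lesssim\|f\|$.
Let $Uf\in\PP_N^1$ be obtained from $f$ by subtracting a combination of $L_{N-1}$ and $L_N$.
Then $\Pi Uf=f$ and $\|Uf\|\lesssim\|f\|+N^{1/2}\|Pf\|$.
With subscripts indicating the variable on which an operator acts, define $y^b$ by
\[
 y_j^b=U_d\cdots U_{j+1}\,Y_j\,Z_{j-1}\cdots Z_1\,g .
\]
This field vanishes on $\partial\Kh$.
Only the components $P_Jg$ with $j\in J$ contribute to $y_j^b$, and each meets at most $|J|-1$ factors $N^{1/2}$.
Hence $\|y^b\|\lesssim N^{-2}\tn{g}$ and $\|\nabla y^b\|\lesssim\tn{g}$. By telescoping,
\[
 \Pi\dv y^b=\sum_j\partial_jY_jZ_{j-1}\cdots Z_1g=g-g^\circ,\qquad g^\circ=Z_d\cdots Z_1g\in(\PP_n^1)^{\otimes d}.
\]
Integration by parts shows that $g-g^\circ$ has mean zero and that $\|g-g^\circ\|_{-1}\lesssim N^{-2}\|g\|$. Also $\|g^\circ\|\lesssim\|g\|$.

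Let $u\in H_0^1(\Kh)^d$ be given by Lemma \ref{lem:bog} for $g^\circ$.
Define $y_j^\circ$ by applying to $u_j$ the operator $H_{n+1}^2$ in $x_j$ and $H_n^1$ in the other variables.
By Lemma \ref{lem:proj},
\[
 \dv y^\circ=(H_n^1)^{\otimes d}g^\circ=g^\circ,\qquad\|\nabla y^\circ\|\lesssim\|g^\circ\|,\qquad\|y^\circ\|\lesssim\|g^\circ\|_{-1}.
\]
So the linear map $\mathcal{S}g=y^b+y^\circ$ has the required properties, with constants depending only on $d$.

In the general case use \eqref{eq:C}, and let $\mathcal{K}g=\Pi\dv(E_K\mathcal{S}g)$. This polynomial has mean zero.
The derivative $\partial_j\mathcal{S}g$ vanishes on $x_k=\pm1$ for all $k\ne j$.
The Piola identity and Lemma \ref{lem:product} therefore give $\tn{\mathcal{K}g}\lesssim\eta\tn{g}$.
Also $\mathcal{K}g=\dv\mathbf{R}(E_K\mathcal{S}g)$, and this field has zero normal trace. So $\|\mathcal{K}g\|_{-1}\lesssim\eta\|\mathcal{S}g\|$ by \eqref{eq:R}.
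Fix $\eta$ so small that $|E_K|\le1/2$, and that $\mathcal{K}$ has norm at most $1/2$ with respect to both $\tn{\cdot}$ and $\|\cdot\|_{-1}+N^{-2}\tn{\cdot}$.
Then $y=(C_K^0)^{-1}\mathcal{S}(\mathrm{Id}+\mathcal{K})^{-1}g$ is as required.
\end{proof}

Lemma \ref{lem:element} cannot simply be applied element by element, because $\|g\|_L$ does not control the local norms $\|g_K\|_{-1}$ uniformly in $N$.
We first carry the necessary flux across each face, in a layer whose width depends on $\nu/\sigma$.

\begin{prop}\label{prop:inverse}
The operator $B$ maps $V_h$ onto $Q_0'$, and
\[
 \|g\|_S^2\lesssim\mathcal{E}^2:=\sigma\|g\|_L^2+\sum_K\mu_K\tn{g_K}^2\qquad\text{for }g\in Q_0' .
\]
\end{prop}
\begin{proof}
Let $\lambda_K=h_K^{-d}(\nu+\sigma h_K^2)$ and $\eps_K=(\mu_K/\lambda_K)^{1/2}\in[N^{-2},1]$.
Both are comparable on neighboring elements.
If $v\in V_h$ and $y_K=h_K^{d-1}v_K$, then
\begin{equation}\label{eq:energy}
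 \|v\|_A^2\lesssim\sum_K\lambda_K\big(\|y_K\|^2+\eps_K^2\|\nabla y_K\|^2\big).
\end{equation}
We use Cl\'ement interpolants onto continuous mapped multilinear functions that vanish on $\partial\Omega$.
They are locally stable in $L^2$ and in the $H^1$ seminorm, and they approximate to first order in $L^2$.

\emph{Step 1: a continuous solution.}
Define $f$ on $\Omega$ by $f\circ T_K=g_K/|\det DT_K|$.
Put $s_K=h_KN^{-2}$ and $\nu_K=\nu+\sigma s_K^2=h_K^d\mu_K$.
We claim that there is $u\in H_0^1(\Omega)^d$ with
\begin{equation}\label{eq:u}
 \dv u=f,\qquad\sigma\|u\|_\Omega^2+\sum_K\nu_K\|\nabla u\|_K^2\lesssim\mathcal{E}^2 .
\end{equation}
We have $\sum_K\nu_K\|f\|_K^2\lesssim\mathcal{E}^2$. Moreover $f$ is the divergence of the Piola transform of the minimizer in \eqref{eq:L}, so $\|f\|_{H^1(\Omega)'}\lesssim\|g\|_L$.
Lemma \ref{lem:bog} gives $u^0$ with $\dv u^0=f$ and $\|u^0\|_A\lesssim\mathcal{E}$.

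Divide each element uniformly into cells of size $s_K$, with $N^2$ cells in each direction.
Let $u^1$ be the Cl\'ement interpolant of $u^0$ on this fine mesh, let $y=u^0-u^1$, and let $\chi_i$ be the nodal partition of unity of the fine mesh.
The interpolation estimates and the inverse inequality on the cells give
\[
 \sigma\|u^1\|_\Omega^2+\sum_K\nu_K\big(\|\nabla u^1\|_K^2+s_K^{-2}\|y\|_K^2+\|\dv y\|_K^2\big)\lesssim\mathcal{E}^2 ,
\]
where we used $\dv y=f-\dv u^1$.
The function $\dv(\chi_iy)$ has mean zero on the patch $\Omega_i$ that supports $\chi_i$.
This patch is a face-connected union of boundedly many shape-regular cells.
Hence there is $y_i\in H_0^1(\Omega_i)^d$ with the same divergence and with
$s_K^{-1}\|y_i\|_{\Omega_i}+\|\nabla y_i\|_{\Omega_i}\lesssim\|\dv(\chi_iy)\|_{\Omega_i}$ for any $K$ meeting $\Omega_i$.
(Remove the cell means with face bubbles, and apply Lemma \ref{lem:bog} on each cell through the Piola map.)
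Then $u=u^1+\sum_iy_i$ satisfies \eqref{eq:u}.

\emph{Step 2: the coarse part.}
Let $u^c\in V_h$ be the Cl\'ement interpolant of $u$ on $\T$, so that $\|u^c\|_A\lesssim\mathcal{E}$. Put
\[
 g'=g-Bu^c,\qquad z_K=h_K^{d-1}C_K(u-u^c)_K,\qquad c_K=h_K^{d-1}\dv(C_Ku^c_K).
\]
Then $g_K'=\dv z_K+(\mathrm{Id}-\Pi)c_K$.
By the second case of Lemma \ref{lem:product}, $\|c_K\|+\tn{\Pi c_K}\lesssim h_K^{d-1}\|\nabla u_K^c\|$.
Scaling, the interpolation estimates and \eqref{eq:u} now give
\begin{equation}\label{eq:eK}
 \sum_K\lambda_Ke_K^2\lesssim\mathcal{E}^2,\qquad
 e_K:=\|z_K\|+\|c_K\|+\eps_K\big(\|\nabla z_K\|+\tn{g_K'}\big).
\end{equation}

\emph{Step 3: polynomial fluxes.}
For $\varphi\in H^1(I)$ let $\widetilde H\varphi=\varphi(-1)+\partial^{-1}H_n^0\varphi'$.
This operator preserves endpoint values, fixes $\PP_{n+1}$, and equals $H_{n+1}^1$ on $H_0^1(I)$.
Subtracting $\sum_\pm\varphi(\pm1)\phi_0^\pm$ from $\varphi$, we see that
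\[
 \|\widetilde H\varphi\|\lesssim\|\varphi\|+N^{-1}\textstyle\sum_\pm|\varphi(\pm1)|\lesssim\|\varphi\|+N^{-2}\|\varphi'\| .
\]
Define $r_K$ by applying to the $j$th component of $z_K$ the operator $\widetilde H$ in $x_j$ and $H_n^0$ in the other variables.
The normal trace $\rho_F$ of $r_K$ on a face $F$ is $(H_n^0)^{\otimes(d-1)}$ applied to that of $z_K$. Therefore $r\in X_h$.
Applying $(H_n^0)^{\otimes d}$ to the formula for $g_K'$ gives
\begin{equation}\label{eq:r}
 g_K'=\dv r_K+c_K',\qquad\int_{\Kh}c_K'=0,\qquad\|r_K\|+\|c_K'\|+\eps_K^{1/2}\|\rho_F\|\lesssim e_K .
\end{equation}
The bound on $\rho_F$ uses the trace inequality $\eps\|z\|_{\partial\Kh}^2\lesssim\|z\|^2+\eps^2\|\nabla z\|^2$, valid for $0<\eps\le1$.

\emph{Step 4: face layers.}
Let $F$ be an interior face. Choose an adjacent element $K$, with coordinates $(x_1,x')$ in which $F=\{x_1=1\}$.
Write $\eps=\eps_K$, $\rho=\rho_F$ and $a=1+(E_K)_{11}|_F\in[1/2,3/2]$.
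Since $a$ is positive, there is a polynomial $\tilde\rho$ of degree $n$ in each variable with $\Pi(a\tilde\rho)=\rho$ and $\|\tilde\rho\|\le2\|\rho\|$.
Let $\psi_0=\Phi_\eps^{\otimes(d-1)}\tilde\rho$.
By Lemma \ref{lem:smooth} and telescoping, $\psi_0-\tilde\rho=\dv_{x'}\zeta$, where $\zeta$ has degree at most $n+1$, zero normal trace on $\partial F$, and $\|\zeta\|\lesssim\eps\|\rho\|$. Hence
\[
 \Pi(a\psi_0)-\rho=\dv_{x'}\mathbf{R}(a\zeta)-\Pi(\zeta\cdot\nabla a).
\]
By \eqref{eq:R}, this function has norm $\lesssim\eps\|\rho\|$ in $H^1(F)'$.
Choose $t$ so that $\psi=\psi_0+t\prod_{k\ge2}(1-x_k^2)^2$ satisfies $\int a\psi=\int\rho$. Then $|t|\lesssim\eps\|\rho\|$.
The mismatch $\theta_F=\Pi(a\psi)-\rho$ has mean zero, norm $\lesssim\|\rho\|$ in $L^2(F)$, and norm $\lesssim\eps\|\rho\|$ in $H^1(F)'$.
By interpolation and the trace theorem,
\begin{equation}\label{eq:theta}
 |(\theta_F,\varphi)_F|\lesssim\eps^{1/2}\|\rho\|\,\|\varphi\|_{H^{1/2}(F)}\lesssim e_K\|\varphi\|_{H^1(\Kh)} .
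\end{equation}

Let $\ell$ be the function $\phi_0^+$ of Lemma \ref{lem:layer} for a degree $k\approx\eps^{-1/2}$ with $5\le k\le N$.
Thus $\|\ell\|^2+\eps^2\|\ell'\|^2\lesssim\eps$.
Let $v^F\in V_h$ be equal to $h_K^{1-d}\ell(x_1)\psi(x')(C_K^0)^{-1}\mathbf{e}_1$ on both elements adjacent to $F$, in coordinates that agree on $F$, and zero elsewhere.
Here $\mathbf{e}_1$ is the first unit vector.
The flux density of $v^F$ through $F$ is $a\psi$.
Its first derivatives vanish on $x_k=\pm1$ for $k\ge2$, because $\psi\in(\PP_n^2)^{\otimes(d-1)}$.
So Lemma \ref{lem:product} and \eqref{eq:r} give, for either adjacent element $K$,
\begin{equation}\label{eq:vF}
 h_K^{d-1}\big(\|v_K^F\|+\eps_K\|\nabla v_K^F\|\big)+\eps_K\tn{(Bv^F)_K}\lesssim\eps_K^{1/2}\|\rho\|\lesssim e_K .
\end{equation}
Likewise, \eqref{eq:theta} holds from both sides of $F$.

\emph{Step 5: element corrections.}
Let $g''=g'-B\sum_Fv^F$. Then $g_K''=\dv r_K'+c_K'$, where
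\[
 r_K'=r_K-h_K^{d-1}\sum_F\mathbf{R}(C_Kv_K^F).
\]
By \eqref{eq:R}, \eqref{eq:r} and \eqref{eq:vF}, $\|r_K'\|\lesssim e_K$.
The normal trace of $r_K'$ is $\pm\theta_F$ on interior faces and zero on boundary faces.
So $g_K''$ has mean zero. Integration by parts, \eqref{eq:theta} and \eqref{eq:vF} give $\|g_K''\|_{-1}+\eps_K\tn{g_K''}\lesssim e_K$.
Since $\eps_K\ge N^{-2}$, Lemma \ref{lem:element} provides $y_K$, vanishing on $\partial\Kh$, with
\[
 \Pi\dv(C_Ky_K)=g_K'',\qquad\|y_K\|+\eps_K\|\nabla y_K\|\lesssim e_K .
\]
Define $v^b\in V_h$ by $v^b_K=h_K^{1-d}y_K$, and let $v=u^c+\sum_Fv^F+v^b$.
Then $Bv=g$, and $\|v\|_A\lesssim\mathcal{E}$ by \eqref{eq:energy}, \eqref{eq:eK} and \eqref{eq:vF}.
\end{proof}

\subsection{Vertex and edge spaces}

The form $\D$ can be much smaller than $S$ on $Q_W$, since velocities that do not vanish on the element boundaries may detect wire basket pressures strongly.
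We account for this with a few local test functions.

First we simplify $b$ on $Q_W$. For a continuous function $f$ and the vertex $z=(1,\dots,1)$ of $\Kh$, put
\begin{align*}
 \langle f,\delta^+\otimes\delta^+\rangle&=f(z)&&(d=2),\\
 \langle f,\delta^+\otimes\delta^+\otimes c\rangle&=\int_If(1,1,t)\,c(t)\,dt&&(d=3,\ c\in\PP_n^1),\\
 \langle f,\delta^+\otimes\delta^+\otimes\delta^+\rangle&=f(z)+\sum_{e\ni z}\big(\Pi(f|_e)(z)-f(z)\big)&&(d=3).
\end{align*}
Extend this pairing to all vertex and edge modes by symmetry and linearity, and define
\[
 \bt(v,q)=\sum_Kh_K^{d-1}\langle\dv(C_Kv_K),q_K\rangle .
\]
This form involves only the values of $Dv_K$ at the vertices ($d=2$) or on the edges ($d=3$).

\begin{lem}\label{lem:btilde}
For $v\in V_h$ and $q\in Q_W$, we have $|b(v,q)-\bt(v,q)|\lesssim|v|_\mu\,\D(q,q)^{1/2}$.
\end{lem}
\begin{proof}
On $\PP_{N+m}$, the functional $(\cdot,\delta^+)$ is the sum of evaluation at $1$ and a remainder.
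Evaluation has norm $\lesssim(1+m)N$, and the remainder has norm $\lesssim(1+m)N^{1/2}$ by \eqref{eq:trunc}.
Expand the tensor products accordingly, for $f\in\QQ_{N+m}$.
In the first two pairings, each omitted term contains a remainder. The errors are thus $\lesssim(1+m)^2N^{3/2}\|f\|$ and $\lesssim(1+m)^2N^{3/2}\|f\|\|c\|$.
In the third, each omitted term contains at least two remainders, so the error is $\lesssim(1+m)^3N^2\|f\|$.
These powers of $N$ are the square roots of those in $\D$.
Apply Remark \ref{rem:jackson} to $f=\tr(C_KDv_K)$, and sum over $K$.
\end{proof}

We now define small subspaces $V_i\subset V_h$.
In each case the stated formula is used on all elements that contain the relevant edge or face, in matching coordinates, and the function is zero elsewhere.
\begin{itemize}
\item \emph{Vertex spaces.} Let $z=(1,\dots,1)$ be a vertex, and let $\alpha$ be a multi-index with $1\le|\alpha|\le d-1$.
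The directions with $\alpha_j>0$ span an edge or face through $z$.
If it is not contained in $\partial\Omega$, take the space of functions $\phi_{\alpha_1}(x_1)\cdots\phi_{\alpha_d}(x_d)\,\xi$, $\xi\in\R^d$.
\item \emph{Edge spaces} ($d=3$). Let $F=\{x_2=1\}$ be an interior face, and let $e=\{x_1=x_2=1\}$ be one of its edges.
Take the space of functions $\phi_1(x_1)\phi_0(x_2)\gamma(x_3)$, $\gamma\in(\PP_N^2)^3$.
\end{itemize}
These functions are continuous, since they vanish on every element face that does not contain the relevant edge or face.
Each element meets the supports of boundedly many $V_i$.
The \emph{wire basket form} on $Q_W$ is
\begin{equation}\label{eq:W}
 \W(q,q)=\D(q,q)+\sum_i\sup_{v\in V_i}\frac{\bt(v,q)^2}{\|v\|_\tau^2}.
\end{equation}

\begin{lem}\label{lem:upper}
For $v\in V_h$ and $q\in Q_W$, we have $|b(v,q)|\lesssim|v|_\mu\,\W(q,q)^{1/2}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:btilde}, it suffices to write $v=v^\circ+\sum_iv_i$, with $v_i\in V_i$, so that
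\begin{equation}\label{eq:split}
 \sum_i\|v_i\|_\tau^2\lesssim|v|_\mu^2,\qquad|\bt(v^\circ,q)|\lesssim|v|_\mu\,\D(q,q)^{1/2}.
\end{equation}

In each vertex space choose $\xi=\partial^\alpha v_K(z)$.
This value is the same for all elements concerned, because it is a derivative along their common edge or face.
Since $|\xi|\lesssim N^{d+2|\alpha|-2}\|\nabla v_K\|$, the resulting function has reference norm $\lesssim N^{-2}\|\nabla v_K\|$.
So these functions satisfy the first bound in \eqref{eq:split}.
Subtract them from $v$, and call the result $w$.
Then $|w|_\mu\lesssim|v|_\mu$, and all derivatives of $w_K$ of orders $1,\dots,d-1$ vanish at the vertices. (Derivatives along boundary edges and faces vanish by the boundary condition.)
If $d=2$, then $\bt(w,q)=0$ and we take $v^\circ=w$.

Let $d=3$. Fix an edge $e$ with parameter $t\in I$, and let $f(t)$ be the trace of $w$ on $e$.
For each face $F\supset e$, let $\gamma_F(t)$ be the reference derivative of $w$ on $e$ in the other coordinate direction of $F$.
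Let $m_e$ and $m_F$ be the derivatives of the element map in these two directions.
By the vertex conditions, $f'$ and $\gamma_F$ belong to $(\PP_N^2)^3$.
If $F\subset\partial\Omega$, then $f=\gamma_F=0$.

The edge spaces can change $\gamma_F$ but not $f'$, so we eliminate $f'$ from the divergence. The matrix
\[
 \Gamma=\frac{f'm_e^T}{|m_e|^2}-\frac{f'\cdot m_e}{2|m_e|^2}\Big(\mathrm{Id}-\frac{m_em_e^T}{|m_e|^2}\Big)
\]
has trace zero and satisfies $\Gamma m_e=f'$.
We can write $\Gamma m_F=A_Ff'$, where the matrix $A_F(t)$ depends only on the geometry and $\|A_F\|_{C^8}\lesssim1$.
Let $K\supset e$. Since $DT_K\,C_K$ is a multiple of the identity, $\tr(C_K\Gamma DT_K)=0$.
Subtracting $\Gamma DT_K$ from $Dw_K$ therefore gives
\begin{equation}\label{eq:edge}
 \dv(C_Kw_K)|_e=\sum_{F}a_{K,F}\cdot(\gamma_F-A_Ff').
\end{equation}
The sum is over the two faces of $K$ at $e$, and the $a_{K,F}$ are the corresponding rows of $C_K|_e$.

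Let $\Pi_N$ be the $L^2$ projection onto $\PP_N$, and put
\[
 \widetilde\Pi\varphi=\Pi_N\varphi-\sum_\pm\sum_{j=0}^1(\Pi_N\varphi)^{(j)}(\pm1)\,\phi_j^\pm\in\PP_N^2 .
\]
This operator is uniformly bounded on $L^2(I)$.
In the edge space of $(e,F)$ choose $\gamma=\gamma_F-\widetilde\Pi(A_Ff')$.
Then $\|\gamma\|\lesssim N^2\|\nabla w_K\|$, so the edge function has reference norm $\lesssim N^{-2}\|\nabla w_K\|$.
These functions again satisfy the first bound in \eqref{eq:split}.
Let $v^\circ$ be $w$ minus their sum.
On $e$, the only nonzero first derivative of the edge function is the one in $x_1$, which equals $\gamma$. On all other edges its gradient vanishes.
By \eqref{eq:edge},
\[
 \kappa_{K,e}:=\dv(C_Kv_K^\circ)|_e=\sum_Fa_{K,F}\cdot(\widetilde\Pi-\mathrm{Id})(A_Ff').
\]
This function vanishes at $t=\pm1$. We claim that
\begin{equation}\label{eq:kappa}
 \|\kappa_{K,e}\|\lesssim N^{3/2}\|\nabla w_K\|,\qquad|(\Pi\kappa_{K,e})(\pm1)|\lesssim N^2\|\nabla w_K\| .
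\end{equation}
By the definitions of $\bt$ and $\D$, this implies the second bound in \eqref{eq:split}.

To prove \eqref{eq:kappa}, we may subtract the mean of $w_K$ from $f$.
On each cross-section, the Nikolskii and Sobolev inequalities give $\|p\|_\infty\lesssim N^{1/2}\|p\|_{L^8(I^2)}\lesssim N^{1/2}\|p\|_{H^1(I^2)}$ for $p\in\PP_N\otimes\PP_N$.
Integrating in $t$ and using Poincar\'e's inequality, we obtain $\|f\|\lesssim N^{1/2}\|\nabla w_K\|$.

Suppose first that $A_F$ is replaced by a polynomial matrix $\bar A$ of degree $m$. Let
\[
 \vartheta=(\mathrm{Id}-\Pi_N)(\bar Af')=(\mathrm{Id}-\Pi_N)\big((\bar Af)'-\bar A'f\big).
\]
If $\bar Af=\sum y_lL_l$, the $i$th Legendre coefficient of $(\bar Af)'$ is at most $(2i+1)\sum_{l>i}|y_l|$ in modulus.
The bound preceding \eqref{eq:trunc} and Markov's inequality for $\bar A'$ then give $\|\vartheta\|\lesssim(1+m)^2N\|\bar A\|_\infty\|f\|$.
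Since $\bar Af'\in H_0^2(I)^3$, we have $(\mathrm{Id}-\widetilde\Pi)(\bar Af')=\vartheta-\sum_{\pm}\sum_{j\le1}\vartheta^{(j)}(\pm1)\phi_j^\pm$. Hence
\[
 \|(\mathrm{Id}-\widetilde\Pi)(\bar Af')\|\lesssim(1+m)^5N\|\bar A\|_\infty\|f\| .
\]
Now replace $a_{K,F}$ by a polynomial of degree $m'$.
The product lies in $\PP^1_{N+m+m'}$. By \eqref{eq:trunc}, the endpoint values of its projection $\Pi$ are $\lesssim(1+m+m')N^{1/2}$ times its norm.
Applying Remark \ref{rem:jackson} to both coefficients proves \eqref{eq:kappa}.
\end{proof}

\subsection{Preconditioning}

Let $\|g\|_W=\sup_{q\in Q_W}g(q)/\W(q,q)^{1/2}$.
Let $\mathsf{M}$ be the matrix of the form $\sum_Kh_K^d\|q_K\|^2$, and let $\mathsf{W}$ be the matrix of $\W$.
Let $\mathsf{R}_Lg=\bar g$, and let $\mathsf{R}_W$ restrict functionals to $Q_W$.
The preconditioner is
\begin{equation}\label{eq:prec}
 \mathcal{B}=\nu\,\mathsf{M}^{-1}+\sigma\,\mathsf{R}_L^T\mathsf{L}^\dagger\mathsf{R}_L+\mathsf{R}_W^T\mathsf{W}^{-1}\mathsf{R}_W ,
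\end{equation}
so that $g(\mathcal{B}g)=\|g\|_{\CC}^2+\|g\|_W^2$ on $Q_0'$.

\begin{thm}\label{thm:main}
Under the assumptions of Section \ref{sec:disc}, the kernel of $S$ consists of the constants, and
\[
 \|g\|_S^2\approx\nu\|g\|_M^2+\sigma\|g\|_L^2+\|g\|_W^2\qquad\text{for all }g\in Q_0' .
\]
Hence the condition number of $\mathcal{B}S$ on $Q_h/\R$ is bounded independently of the degree $N$, the mesh size, and the coefficients $\sigma$ and $\nu$.
\end{thm}
\begin{proof}
The statement about the kernel follows from Proposition \ref{prop:inverse}.
If $Bv=g$, then $\|g\|_{\CC}+\|g\|_W\lesssim\|v\|_A$ by \eqref{eq:CC}, Lemma \ref{lem:upper} and \eqref{eq:chain}.
This proves the lower bound for $\|g\|_S$.

For the upper bound, let $q\in Q_W$ solve $\W(q,\cdot)=g$ on $Q_W$.
Let $v_i\in V_i$ represent $\bt(\cdot,q)$ in the inner product of $\|\cdot\|_\tau$, and put $v^W=\sum_iv_i$. By \eqref{eq:W},
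\[
 g(q')=\D(q,q')+\bt(v^W,q')\quad(q'\in Q_W),\qquad\D(q,q)+\sum_i\|v_i\|_\tau^2=\|g\|_W^2 .
\]
Finite overlap and \eqref{eq:chain} give $|v^W|_\mu\lesssim\|v^W\|_A\lesssim\|g\|_W$.
Let $g'=g-Bv^W$. By Lemma \ref{lem:btilde},
\[
 |g'(q')|=|\D(q,q')+\bt(v^W,q')-b(v^W,q')|\lesssim\|g\|_W\,\D(q',q')^{1/2}\qquad(q'\in Q_W).
\]
By \eqref{eq:CC}, $\|g'\|_{\CC}\lesssim\|g\|_{\CC}+\|g\|_W$.
Proposition \ref{prop:inverse} and \eqref{eq:Ddual} now yield $\|g'\|_S\lesssim\|g\|_{\CC}+\|g\|_W$.
Since $\|g\|_S\le\|g'\|_S+\|v^W\|_A$, the proof is complete.
\end{proof}

\section{Implementation and consequences}
\label{sec:cons}

\subsection{Algorithmic details}

We count operations per element.
Applying $A$ or $B$ by sum factorization costs $\mathcal{O}(N^{d+1})$.
The three terms of \eqref{eq:prec} are handled as follows.
\begin{enumerate}
\item The matrix $\mathsf{M}$ is diagonal in the Gauss nodal basis.
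\item The map $\mathsf{R}_L$ is a tensor product and costs $\mathcal{O}(N^{d+1})$.
The matrix $\mathsf{L}$ has at most $2d+1$ nonzeros per row, and $\mathsf{L}^\dagger$ may be replaced by any spectrally equivalent operator.
For a graph Laplacian, such an operator can be constructed by a randomized algorithm and applied in nearly linear time \cite{ST}.
\item The map $\mathsf{R}_W$ evaluates $g_K$ on edges and vertices, and costs $\mathcal{O}(N^d)$.
The form $\W$ is built from local matrices of order $\mathcal{O}(N^{d-2})$, so applying $\mathsf{W}$ costs $\mathcal{O}(N^{2d-4})$.
\end{enumerate}

It is not necessary to factor $\mathsf{W}$.
For $q\in Q_W$ we have $\sum_K\mu_K^{-1}\|q_K\|^2\lesssim N^{d-1}\D(q,q)$.
Apply the Cauchy--Schwarz inequality to $b$, and Lemma \ref{lem:btilde}, on the support of each $V_i$. With \eqref{eq:chain} this gives
\[
 \D\le\W\lesssim N^{d-1}\D .
\]
So $\mathcal{O}(N^{(d-1)/2})$ steps of Chebyshev iteration, preconditioned by $\D$, define a symmetric operator that is spectrally equivalent to $\mathsf{W}^{-1}$.
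These steps cost $\mathcal{O}(N^3)$ for $d=3$ and $\mathcal{O}(N^{1/2})$ for $d=2$.
The wire basket correction therefore costs $\mathcal{O}(1)$ operations per unknown.

By \eqref{eq:lor} with $k=N$, the velocity matrix $A$ is spectrally equivalent to a sparse diagonally dominant matrix, to which \cite{ST} also applies.
Use the resulting approximation of $A^{-1}$ and the operator $\mathcal{B}$ as the blocks of a block diagonal preconditioner.
By Theorem \ref{thm:main} and the eigenvalue bounds of \cite{RW}, MINRES then solves the full Stokes system at a rate independent of $N$, the mesh size, $\sigma$ and $\nu$.

\subsection{Necessity of the correction}

\begin{cor}\label{cor:need}
Without the third term in \eqref{eq:prec}, the condition number is $\lesssim N^{d-1}$.
It is $\approx N^{d-1}$, for every $\sigma$ and $\nu$, if some element has $d$ boundary faces that meet at a vertex.
\end{cor}
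\begin{proof}
Proposition \ref{prop:inverse} and \eqref{eq:CC} give $\|g\|_{\CC}^2\lesssim\|g\|_S^2\lesssim N^{d-1}\|g\|_{\CC}^2$.
By Theorem \ref{thm:main}, the first bound is attained, up to constants, by any $g$ that vanishes on $Q_W$.

For the second, let $K$ be the given element, with the vertex at $(1,\dots,1)$.
Let $q_K=\delta^+\otimes\dots\otimes\delta^+$ and $g_K=\phi_1'\otimes\delta^+\otimes\dots\otimes\delta^+$, and let $q$ and $g$ vanish on the other elements.
The gradient of each $v\in V_h$ vanishes at this vertex and, if $d=3$, on the three edges through it.
So $\bt(\cdot,q)=0$ and $\W(q,q)=\mu_K^{-1}N^{d+1}$.
As $g(q)\approx N^{2d-2}$, we obtain $\|g\|_W^2\gtrsim\mu_KN^{3d-5}$.
On the other hand, $g_K=\dv w_K$ for $w_K=(\phi_1\otimes\delta^+\otimes\dots\otimes\delta^+)\,\mathbf{e}_1$, which has zero normal trace.
Hence $\|g\|_{\CC}^2\lesssim\mu_KN^4\|w_K\|^2\lesssim\mu_KN^{2d-4}$.
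\end{proof}

\subsection{The inf-sup constant}

Let $\beta$ be the inf-sup constant of $b$ on $V_h\times(Q_h/\R)$, in the norms of $H_0^1$ and $L^2$.
For $d=2$, let $z$ be a vertex and $h_z$ the size of an element at $z$.
The numbers $(h_K/h_z)\dv(C_Kv_K)(z)$, $K\ni z$, depend linearly on the reference derivatives of $v$ at $z$ along the interior edges.
Let $\mathsf{T}_z$ be the matrix of this dependence, and put $\Theta_z=\min_{|c|=1}|\mathsf{T}_z^Tc|$.
(If there is no interior edge at $z$, then $\Theta_z=0$.)

The matrix $\mathsf{T}_z$ is independent of $N$.
Up to scaling of its rows and columns, it is the vertex matrix of a triangulation with the same edge tangents.
So $\Theta_z=0$ exactly when $z$ is \emph{singular} in the sense of Scott and Vogelius \cite{SV}, that is, when the edge tangents at $z$ lie on two lines.

\begin{cor}\label{cor:infsup}
We have $\beta\gtrsim N^{-(d-1)/2}$. If $d=2$, then $\beta\approx N^{-1/2}+\min_z\Theta_z$.
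\end{cor}
\begin{proof}
Take $\sigma=0$ and $\nu=1$, so that $\beta^{-1}\approx\sup_{g\in Q_0'}\|g\|_S/\|g\|_M$.
The first claim follows from Proposition \ref{prop:inverse}.

Let $d=2$, and write $c_z=(c_{K,z})_{K\ni z}$.
A vertex function with coefficient $\xi$ satisfies $\|v\|_\tau\approx N^{-2}|\xi|$. Therefore, for $q\in Q_W$,
\[
 \W(q,q)\approx\sum_zh_z^2N^4\big(N^{-1}|c_z|^2+|\mathsf{T}_z^Tc_z|^2\big),\qquad\|q\|_\Omega^2\approx\sum_zh_z^2N^4|c_z|^2 .
\]
As $\Theta_z\lesssim1$, the lower bound for $\beta$ follows from Theorem \ref{thm:main}.
For the upper bound, apply Lemma \ref{lem:upper} to a minimizing $z$ and $c_z$.
Each $q_K$ is orthogonal to $(1-x_1^2)(1-x_2^2)$, so the distance from $q$ to the constants is $\approx\|q\|_\Omega$.
\end{proof}

The first bound extends that of \cite{SS} to curved elements satisfying \eqref{eq:mesh}.
The second shows that, on a fixed planar mesh satisfying \eqref{eq:mesh}, the pair is stable uniformly in $N$ if and only if there is no singular vertex.

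\section{Conclusions}
\label{sec:concl}

We have shown that the degeneration of the $\QQ_N$--$\QQ_{N-2}$ pressure operator is confined to the wire basket, for every ratio of viscosity to inverse time step.
An explicit correction on this subspace lowers the worst-case condition number of the Cahouet--Chabard preconditioner from order $N^{d-1}$ to order one.
Its cost is proportional to the number of unknowns, and the discretization is unchanged.
The analysis assumes exact integration of the divergence form and the mesh condition \eqref{eq:mesh}.
Strongly distorted or anisotropic elements, and under-integration of $b$ at the Gauss points, are not covered.
We have not evaluated the constants numerically.

\end{document}
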